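\documentclass[a4paper,UKenglish]{lipics-v2019}
\title{Short proofs of two cascade decomposition theorems for Mazurkiewicz traces}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Short proofs of cascade decompositions for traces}
\authorrunning{}
\Copyright{}
\ccsdesc[500]{Theory of computation~Concurrency}
\keywords{Mazurkiewicz traces, cascade product, Krohn-Rhodes theorem, temporal logic}
\nolinenumbers
\hideLIPIcs

\newcommand{\pset}{\mathcal{P}}
\newcommand{\traces}{TR(\widetilde{\Sigma})}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Da}{{\Downarrow}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\loctl}{\mathsf{LocTL}[\mathsf{Y}_i,\mathsf{S}_i]}
\let\phi\varphi

\begin{document}
\maketitle

\begin{abstract}
Adsul, Gastin, Sarkar and Weil proved two Krohn-Rhodes theorems for
Mazurkiewicz traces: an asynchronous wreath product decomposition over acyclic
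architectures, and a characterization of aperiodic trace languages by global
cascade products of two-state resets. We give short proofs of both, by
decomposing a morphism into resettable registers and applying the word theorem
to each register. The first result then comes down to one commutation identity,
which holds over all tree-like architectures. The second follows from three
elementary lemmas about cutting a trace at a marked event. The expressive
completeness theorem of Diekert and Gastin, on which it previously rested, is not
used; for finite traces and the process-based logic, it comes out as a corollary.
\end{abstract}

\section{Introduction}

The Krohn-Rhodes theorem \cite{KR} breaks a finite automaton on words into a
cascade of two-state resets and simple groups. For Mazurkiewicz traces
\cite{DR}, one wants each factor of the cascade to reside on a single process,
as in the asynchronous automata of Zielonka \cite{Zie}. There are two ways to
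connect such factors. In a \emph{local} cascade, a factor reads the earlier
factors on the processes taking part in the current event. In a \emph{global}
cascade, it reads the state of all earlier factors on the causal past of that
event.

Adsul, Gastin, Sarkar and Weil \cite{AGSW20} established a decomposition theorem
for each kind of cascade. Over an acyclic architecture, every morphism to a
finite transformation monoid $(X,M)$ is simulated by a local cascade of resets
and of simple groups dividing $M$. Over an arbitrary architecture, global
cascades of resets accept exactly the aperiodic trace languages, and exactly the
languages of the temporal logic $\loctl$. A journal version appeared as
\cite{AGSW22}. Later work \cite{PDL22,PDL24} obtains local cascades of resets
and permutation automata for all recognizable trace languages. As that result
does not restrict the permutation factors, it implies neither theorem.

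In this paper we reprove both theorems in full (Theorems~\ref{thm:acyclic}
and~\ref{thm:aperiodic}). Our building block is a \emph{register}, whose content
can be multiplied by an element of $M$ or overwritten. The word theorem
decomposes any register, so we only have to build cascades of registers.

The acyclic case is proved in \cite{AGSW20} by removing one leaf process at a
time, changing the alphabet at each step and recombining the resulting
simulations. We use one register per process and check a single identity. There
is no induction on the architecture and no auxiliary alphabet. The underlying
automaton is not new: it is essentially what their induction unfolds to, and its
idea goes back to M\'etivier \cite{Met} and Diekert and Muscholl \cite{DM} (see
also \cite{KM}). Our point is that it is already a cascade of registers. At no
extra cost, the argument covers the tree-like architectures studied in \cite{LMP}.

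The larger saving is in the aperiodic case. The proof in \cite{AGSW20} translates
formulas into cascades, and obtains the formulas from the expressive completeness
theorem of Diekert and Gastin \cite{DG}. That theorem carries the difficulty: its
proof combines an induction by local divisors, a lifting theorem for formulas,
and the elimination of constants that compare events. We go directly from the
monoid to the cascade, by one induction on sets of processes. The key fact is
that a global cascade can be evaluated on both sides of the cut made by the last
marked event of a process. Several ingredients are borrowed. The suffixes $t/P$
below are the residues familiar from proofs of Zielonka's theorem
\cite{Zie,Muk}. Lemma~\ref{lem:reach} answers a question of gossip type
\cite{MS} by following paths of processes, as is also done in \cite{DG,PDL24}.
One half of Lemma~\ref{lem:cut} is the snapshot idea of Chandy and Lamport
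\cite{CL}, and the other is a relativization in the spirit of \cite{DG}. To our
knowledge, their combination through Lemma~\ref{lem:suffix} is new.

Beyond the basic definitions of trace theory, we rely on two results, both about
words: the Krohn-Rhodes theorem and, for one converse implication, the
aperiodicity of first-order languages. Section~\ref{sec:prelim} fixes the
notation and Section~\ref{sec:reg} introduces registers. Acyclic architectures
are treated in Section~\ref{sec:acyclic} and global cascades in
Section~\ref{sec:global}; these two sections are independent.
Section~\ref{sec:aperiodic} derives the characterization of aperiodic languages,
and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Traces}

Fix a finite set $\pset$ of processes and a family
$\widetilde\Sigma=\{\Sigma_i\}_{i\in\pset}$ of finite alphabets with union
$\Sigma$. Put $\loc(a)=\{i\mid a\in\Sigma_i\}$. Two letters are
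\emph{independent} if their locations are disjoint. A \emph{trace} is a finite
poset $t=(E,\le,\lambda)$ of events, labelled in $\Sigma$, with two properties:
each set $E_i=\lambda^{-1}(\Sigma_i)$ of \emph{$i$-events} is a chain, and two
events lie in a common $E_i$ whenever one covers the other. Traces form a monoid
$\traces$, namely the quotient of $\Sigma^*$ by the commutation of independent
letters \cite{DR}. The empty trace is $\varepsilon$, and $\loc(t)$ is the set of
processes with an event in $t$.

Downward closed sets of events (\emph{prefixes}) and upward closed sets
(\emph{suffixes}) are regarded as traces. If $U$ is a suffix of $t$, then
$t=(t\setminus U)\,U$. We write $\Da e$ for the prefix $\{x\mid x<e\}$. For
$P\subseteq\pset$, let $E_P=\bigcup_{i\in P}E_i$ and
\[
  t/P=\{x\in E\mid \text{there is no } y\in E_P \text{ with } x\le y\}.
\]
This is the largest suffix of $t$ without an event on $P$. In particular,
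$t/\emptyset=t$ and $t/\pset=\varepsilon$.

\subsection{Transformation Monoids and Cascade Products}

A \emph{transformation monoid} (tm) $(X,M)$ is a finite non-empty set $X$ with a
monoid $M$ of maps $X\to X$, acting on the right. The tm $U_2$ consists of the
identity and the two constant maps on $\{1,2\}$. A monoid \emph{divides} $M$ if
it is a quotient of a submonoid of $M$. An \emph{$M$-prime} is either $U_2$ or a
tm $(G,G)$, where $G$ is a non-trivial simple group dividing $M$ and acts by
right multiplication.

The \emph{wreath product} $T_1\wr\dots\wr T_n$ of tms $T_k=(Q_k,N_k)$ acts on
$Q_1\times\dots\times Q_n$. Its elements are the maps
$(q_k)_k\mapsto(q_k\cdot d_k(q_1,\dots,q_{k-1}))_k$, where each $d_k$ is any
function with values in $N_k$.

\begin{theorem}[Krohn-Rhodes \cite{KR}; see {\cite[Theorem 4.1]{DKS}}]\label{thm:kr}
For every tm $(Q,N)$ there are a wreath product $(Y,W)$ of $N$-primes and a
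surjection $\sigma\colon Y\to Q$ such that every $d\in N$ has a lift
$\hat d\in W$ with $\sigma(y\cdot\hat d)=\sigma(y)\cdot d$ for all $y\in Y$.
\end{theorem}

We now spell out the two cascade products of \cite{AGSW20} for factors that
reside on one process.

\begin{definition}
A \emph{global cascade} $C$ is a sequence of $n$ factors. The $k$-th factor
consists of a tm $T_k=(Q_k,N_k)$, a process $\ell_k$, an initial state
$q_k^0\in Q_k$ and a map
$\delta_k\colon\Sigma_{\ell_k}\times Q_1\times\dots\times Q_{k-1}\to N_k$.
Its state $C_k(t)$ on a trace $t$ is obtained from $q_k^0$ by executing, at each
$\ell_k$-event $e$ in turn, the \emph{instruction}
\[
  \delta_k\bigl(\lambda(e),C_1(\Da e),\dots,C_{k-1}(\Da e)\bigr).
\]
We write $C(t)=(C_k(t))_k$. A language is \emph{accepted} by $C$ if membership of
$t$ depends only on $C(t)$. The cascade is \emph{local} if each
$\delta_k(a,q_1,\dots,q_{k-1})$ depends only on $a$ and on those $q_h$ with
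$\ell_h\in\loc(a)$.
\end{definition}

In a local cascade, a letter $a$ acts on all tuples $q=(q_k)_k$. The tuple
$q\cdot a$ is obtained by applying $\delta_k(a,q_1,\dots,q_{k-1})$ to each $q_k$
with $\ell_k\in\loc(a)$. This map belongs to $T_1\wr\dots\wr T_n$, and it reads
and changes only coordinates placed on $\loc(a)$. Hence independent letters act
by commuting maps, and we obtain a morphism from $\traces$. In the terminology of
\cite{AGSW20}, it is an \emph{asynchronous morphism} to
$T_1[\ell_1]\wr\dots\wr T_n[\ell_n]$, where $T[\ell]$ denotes $T$ placed on
process $\ell$. It \emph{simulates} a morphism $\phi\colon\traces\to(X,M)$ if
there is a surjection $\sigma\colon Q_1\times\dots\times Q_n\to X$ with
$\sigma(q\cdot a)=\sigma(q)\cdot\phi(a)$ for all tuples $q$, reachable or not,
and all letters $a$.

\section{Cascades of Registers}\label{sec:reg}

\begin{definition}
Let $M$ be a finite monoid, and let a submonoid $N$ of $M$ act on a finite
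non-empty set $Q$. The associated \emph{$M$-register} is the tm on $Q$ formed by
the maps $q\mapsto q\cdot m$ for $m\in N$, together with all constant maps. When
$N=\{1\}$ we call it a \emph{cell}: its content is either kept or overwritten.
\end{definition}

\begin{lemma}\label{lem:primes}
For every global cascade $C$ of $M$-registers there are a global cascade $C'$ of
$M$-primes and a surjection $\sigma$ from the state tuples of $C'$ to those of
$C$, such that $\sigma(C'(t))=C(t)$ for all $t$. If $C$ is local, then so is
$C'$, and $\sigma(y\cdot a)=\sigma(y)\cdot a$ for all tuples $y$ and letters $a$.
\end{lemma}

\begin{proof}
Suppose that a submonoid of a register maps onto a group $G$. Constant maps are
idempotent, so they are sent to $1$. The maps $q\mapsto q\cdot m$ in that
submonoid therefore already map onto $G$, and $G$ divides $M$.

Consequently, Theorem~\ref{thm:kr} gives for the $k$-th register a wreath product
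$(Y_k,W_k)$ of $M$-primes and a surjection $\sigma_k\colon Y_k\to Q_k$. Replace
the register by these primes, all placed on $\ell_k$, and start them in a
preimage of $q_k^0$. Let them execute a fixed lift of
$\delta_k(a,\sigma_1(y_1),\dots,\sigma_{k-1}(y_{k-1}))$. An element of $W_k$
gives each prime an instruction that depends only on the preceding primes of the
same block. So the result is a cascade, and it is local if $C$ is. Both
identities hold for $\sigma=(\sigma_k)_k$ by the defining property of lifts.
\end{proof}

\section{Decomposition over Acyclic Architectures}\label{sec:acyclic}

The \emph{communication graph} joins two distinct processes when they share a
letter, and $\widetilde\Sigma$ is \emph{acyclic} if this graph is a forest. We
call $\widetilde\Sigma$ \emph{tree-like} if there is a tree on $\pset$ in which
every set $\loc(a)$ is connected. An acyclic architecture is tree-like: each
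$\loc(a)$ is a vertex or an edge of the forest, and we may add edges to make the
forest a tree.

\begin{theorem}\label{thm:acyclic}
Let $\widetilde\Sigma$ be acyclic or, more generally, tree-like. Every morphism
$\phi\colon\traces\to(X,M)$ is simulated by an asynchronous morphism to a wreath
product $T_1[\ell_1]\wr\dots\wr T_m[\ell_m]$ in which each $T_k$ is $U_2$ or a
non-trivial simple group dividing $M$.
\end{theorem}

\begin{proof}
Root the tree and number the processes $1,\dots,n$ so that parents precede their
children. Let $D_k$ be the subtree rooted at $k$, and let $M_k$ be the submonoid
generated by the $\phi(a)$ with $\loc(a)\subseteq D_k$. Process $1$ gets a
register with content $q_1\in X$, and each process $k>1$ gets a register with
content $q_k\in M_k$. Define
\[
  \sigma(q)=q_1\cdot q_2\cdots q_n\in X .
\]
This map is onto, since $\sigma(x,1,\dots,1)=x$.

Let $\loc(a)=\{i<j_1<\dots<j_r\}$. Being connected, this set lies in $D_i$, so
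$q_{j_1}\cdots q_{j_r}\phi(a)\in M_i$. We let $a$ act by
\[
  q_i\leftarrow q_i\cdot q_{j_1}\cdots q_{j_r}\,\phi(a),
  \qquad q_{j_1},\dots,q_{j_r}\leftarrow 1 .
\]
Listed in the order $n,\dots,1$, the registers form a local cascade.

Consider $k>i$ with $k\notin\loc(a)$. The path from any $j\in\loc(a)$ to the root
stays in $\loc(a)$ up to $i$ and then visits only numbers below $i$, so it avoids
$k$. Thus $D_k\cap\loc(a)=\emptyset$, and $q_k$ commutes with $\phi(a)$. If
$j\in\loc(a)$ and $j>k$, then $j\notin D_k$ and $k\notin D_j$. So
$D_j\cap D_k=\emptyset$, and $q_k$ commutes with $q_j$. We may therefore move
$q_{j_1},\dots,q_{j_r},\phi(a)$ to the left, one after the other, and get
\[
  \sigma(q)\cdot\phi(a)
  = q_1\cdots q_{i-1}\,\bigl(q_i\,q_{j_1}\cdots q_{j_r}\,\phi(a)\bigr)
    \prod_{k>i,\ k\notin\loc(a)}q_k
  = \sigma(q\cdot a).
\]
So the cascade simulates $\phi$, and Lemma~\ref{lem:primes} turns its registers
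into $M$-primes.
\end{proof}

\section{Decomposition by Global Cascade Products}\label{sec:global}

From now on the architecture is arbitrary. Fix a finite monoid $M$.

\subsection{Observables}

\begin{definition}
The \emph{observables} form the smallest class of maps from $\traces$ to finite
sets that is closed under the following rules.
\begin{description}
\item[(O1)] Any function of finitely many observables is observable. This
includes the constants.
\item[(O2)] Let $h$ be observable. Suppose that an $M$-register on a process $r$
starts in a fixed state and executes an instruction
$\delta(\lambda(e),h(\Da e))$ at each $r$-event $e$. Then its final content is
observable.
\end{description}
\end{definition}

Every observable is a function of $C(t)$ for some global cascade $C$ of
$M$-registers: concatenate cascades for (O1), and append a register for (O2).

A \emph{test} is a property of events $e$ that is determined by $\lambda(e)$ and
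the value of some observable at $\Da e$. Its outcome at $e$ is the same in every
prefix containing $e$. A \emph{marking} on process $i$ is a test that holds only
at $i$-events, which are then called \emph{marked}. Given a marking, we put
\[
  U(t)=\{x\mid x\ge f\},\quad\text{where $f$ is the last marked event of $t$,}
\]
and $U(t)=\varepsilon$ if no event is marked.

\subsection{Cutting at the Last Mark}

We first find out which processes have heard of the last mark.

\begin{lemma}\label{lem:reach}
For every marking, the map $t\mapsto\loc(U(t))$ is observable.
\end{lemma}

\begin{proof}
Let the marking be on process $i$. Call a sequence of processes
$(i_0,\dots,i_m)$ with $i_0=i$ \emph{open} in $t$ if the last mark $f$ exists and
there are events $f\le x_1\le\dots\le x_m$ with $x_l\in E_{i_{l-1}}\cap E_{i_l}$.
A process $k$ lies in $\loc(U(t))$ if and only if some open sequence ends in $k$.
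Indeed, such a sequence can be read off a covering chain from $f$ to a $k$-event,
and the converse is clear. Deleting the loops of an open sequence leaves it open,
so only the finitely many sequences without repetition matter.

It remains to show that openness of a fixed sequence is observable. We argue by
induction on $m$, for all markings at once. For $m=0$, a cell on $i$ records
whether a mark has occurred. For $m\ge1$, let $j=i_1$. Take a cell $b$ on $i$,
initially $0$, which is set to $0$ at the events of $E_i\cap E_j$ and to $1$ at
the marked events outside $E_j$. Define a new marking, on process $j$, which
selects the events $e\in E_i\cap E_j$ that are marked or satisfy $b(\Da e)=1$.

Suppose that $f$ exists. If $b(t)=1$, then no event $x\ge f$ lies in
$E_i\cap E_j$, and the sequence is not open. If $b(t)=0$, then there is a least
such event. It is the last event selected by the new marking, and we may always
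take it as $x_1$. Hence $(i_0,\dots,i_m)$ is open if and only if $f$ exists,
$b(t)=0$, and $(i_1,\dots,i_m)$ is open for the new marking.
\end{proof}

Next we show that an observable can be evaluated on either side of the cut. When
a process hears of a new mark, it saves its state and restarts a second copy of
its computation.

\begin{lemma}\label{lem:cut}
Fix a marking. If $g$ is observable, then so are $g^-(t)=g(t\setminus U(t))$ and
$g^+(t)=g(U(t))$.
\end{lemma}

\begin{proof}
We use induction on the construction of $g$. Rule (O1) is immediate. So let $g$
be given by (O2), with process $r$, initial state $q^0$ and instructions
$\delta(\lambda(e),h(\Da e))$, where $h^+$ is observable by induction. By
Lemma~\ref{lem:reach}, we may distinguish cases according to whether
$r\in\loc(U(t))$. If $r\notin\loc(U(t))$, then $g^-(t)=g(t)$ and $g^+(t)=q^0$.

Otherwise, let $f$ be the last mark and $e_0$ the first $r$-event of $U(t)$. Note
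that
\begin{equation}\label{eq:past}
  U(\Da e)=U(t)\cap\Da e\qquad\text{for every } e>f,
\end{equation}
because $f$ is also the last mark of $\Da e$. Call an $r$-event $e$ \emph{fresh}
if it is marked or $r\notin\loc(U(\Da e))$. This is a test, by
Lemma~\ref{lem:reach}. The event $e_0$ is fresh: either it equals $f$, or
\eqref{eq:past} applies to it. A later $r$-event $e$ is unmarked and has
$e_0\in U(\Da e)$, so it is not fresh. Thus $e_0$ is the last fresh event.

The prefixes $t\setminus U(t)$ and $\Da e_0$ have the same $r$-events, so
$g^-(t)=g(\Da e_0)$. This is the final content of a cell on $r$ that is
overwritten with $g(\Da e)$ at every fresh event $e$.

For $g^+$, put $d_e=\delta(\lambda(e),h(\varepsilon))$ if $e$ is marked, and
$d_e=\delta(\lambda(e),h^+(\Da e))$ otherwise. By \eqref{eq:past}, when the
register of $g$ is run on the trace $U(t)$, it executes $d_e$ at each $r$-event
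$e\ge e_0$. Now run a copy of this register on $t$. Overwrite it with
$q^0\cdot d_e$ at every fresh event $e$, and let it execute $d_e$ at the other
$r$-events. This is an instance of (O2), and the final content is $g^+(t)$.
\end{proof}

\subsection{Computing a Morphism}

Let $P\subsetneq\pset$ and $r\notin P$. Consider the $r$-events of $t$ that come
after all events of $E_r\cap E_P$, and let $V_r(t)$ be their upward closure. It
may be empty. Removing $V_r(t)$ discards what $r$ has done since it last met $P$,
together with everything that depends on it. The next lemma says that some such
removal leaves $P$ untouched.

\begin{lemma}\label{lem:suffix}
For every trace $t$ there is $r\notin P$ with $\loc(V_r(t))\cap P=\emptyset$. For
every such $r$,
\[
  t/P=\bigl((t\setminus V_r(t))/(P\cup\{r\})\bigr)\;V_r(t).
\]
\end{lemma}

\begin{proof}
If some $V_r(t)$ is empty, take that $r$. Otherwise each $V_r(t)$ has a least
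event $f_r$, which lies in $E_r\setminus E_P$. Choose $r$ such that $f_r$ is
maximal among these events. Suppose that $V_r(t)$ meets $E_P$, and let $x$ be
minimal in the intersection. Then $x>f_r$, so $x$ covers an event $y\in V_r(t)$,
and $y\notin E_P$. A process $s$ shared by $x$ and $y$ is therefore outside $P$.
Since $x\in E_s\cap E_P$, we get $f_r<x<f_s$, a contradiction.

Now let $V_r(t)$ have no event on $P$, and put $t'=t\setminus V_r(t)$. Then $t$
and $t'$ have the same events on $P$, so $t/P=(t'/P)\,V_r(t)$. The last $r$-event
of $t'$, if there is one, lies in $E_P$. Hence $t'/P=t'/(P\cup\{r\})$.
\end{proof}

\begin{theorem}\label{thm:global}
Let $\phi\colon\traces\to M$ be a morphism. There is a global cascade $C$ of
$M$-primes such that $\phi(t)$ is a function of $C(t)$.
\end{theorem}

\begin{proof}
We show by downward induction on $P$ that $g_P(t)=\phi(t/P)$ is observable. The
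theorem follows from the case $P=\emptyset$ and Lemma~\ref{lem:primes}. The map
$g_\pset$ is constant. Let $P\subsetneq\pset$ and $r\notin P$, and write
$P'=P\cup\{r\}$.

A trace $v$ with $r$-events $e_1<\dots<e_m$ factors as
\[
  v=(\Da e_1/\{r\})\,\lambda(e_1)\cdots(\Da e_m/\{r\})\,\lambda(e_m)\;(v/\{r\}),
\]
because the first $2l$ factors make up the prefix $\{x\mid x\le e_l\}$. Let
$R(v)\in M$ be the content of a register on $r$ that starts at $1$ and is
multiplied by $g_{P'}(\Da e)\,\phi(\lambda(e))$ at each $r$-event $e$. By
induction, $h_r(v)=R(v)\,g_{P'}(v)$ is observable. If $v$ has no event on $P$,
then $w/P'=w/\{r\}$ for all prefixes $w$ of $v$, and so $h_r(v)=\phi(v)$. By
Lemma~\ref{lem:suffix},
\begin{equation}\label{eq:step}
  g_P(t)=g_{P'}(t\setminus V_r(t))\;h_r(V_r(t))
  \qquad\text{whenever }\loc(V_r(t))\cap P=\emptyset,
\end{equation}
and for each $t$ this condition holds for some $r$.

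Finally, let a cell $c$ on $r$ hold $1$ if the last $r$-event exists and lies
outside $E_P$, and $0$ otherwise. Mark the $r$-events $e$ with $c(\Da e)=0$. Then
$V_r(t)=U(t)$ if $c(t)=1$, and $V_r(t)=\varepsilon$ if $c(t)=0$. By
Lemmas~\ref{lem:reach} and~\ref{lem:cut}, the condition in \eqref{eq:step} and
both factors on its right-hand side are observable. Using the first $r$ that
meets the condition, we conclude by (O1) that $g_P$ is observable.
\end{proof}

\section{Aperiodic Trace Languages \& Temporal Logic}\label{sec:aperiodic}

A finite monoid is \emph{aperiodic} if no non-trivial group divides it. A trace
language is \emph{aperiodic} if it is a union of fibres of a morphism to such a
monoid. First-order formulas over traces use the order $\le$ and the labels.

The event formulas of $\loctl$ are built from letters with Boolean connectives
and two kinds of modalities. The formula $\Y_i\alpha$ holds at $e$ if $\Da e$ has
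a last $i$-event and $\alpha$ holds there. The formula $\alpha\Si_i\beta$ holds
at $e$ if $e\in E_i$, some $i$-event $x<e$ satisfies $\beta$, and all $i$-events
strictly between $x$ and $e$ satisfy $\alpha$. Languages are defined by Boolean
combinations of formulas $\exists_i\alpha$, which state that the trace has a last
$i$-event and that $\alpha$ holds there.

\begin{theorem}\label{thm:aperiodic}
Over any distributed alphabet, the following are equivalent for
$L\subseteq\traces$.
\begin{enumerate}
\item $L$ is aperiodic.
\item $L$ is accepted by a global cascade of factors $U_2[\ell]$.
\item $L$ is definable in $\loctl$.
\item $L$ is first-order definable.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1\Rightarrow2)$ If $M$ is aperiodic, then $U_2$ is the only $M$-prime. Apply
Theorem~\ref{thm:global}.

The other implications are routine. We follow \cite{AGSW20} for the next one and
\cite{EM} for the last.

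$(2\Rightarrow3)$ After renaming states, every factor starts in state $1$. By
induction on $k$, we construct $\alpha_k$ which holds at an $\ell_k$-event
exactly when the $k$-th factor is in state $2$ just after that event. For $h<k$,
the formula $\Y_{\ell_h}\alpha_h$ holds at $e$ if and only if $C_h(\Da e)=2$. So
the property that $e$ resets the $k$-th factor to $s\in\{1,2\}$ is expressed by a
Boolean combination $\rho_s$ of letters and of these formulas. Take
$\alpha_k=\rho_2\vee(\neg\rho_1\wedge((\neg\rho_1)\Si_{\ell_k}\rho_2))$. Then
$\exists_{\ell_k}\alpha_k$ says that $C_k(t)=2$, and $L$ is defined by a Boolean
combination of these formulas.

$(3\Rightarrow4)$ The semantics above is first-order.

$(4\Rightarrow1)$ In a word representing a trace, $x<y$ holds in the trace if and
only if an increasing sequence of positions leads from $x$ to $y$ in which
consecutive letters are dependent. A shortest such sequence has at most
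$|\Sigma|+1$ positions. Hence the words representing members of $L$ form a
first-order word language, whose syntactic monoid is finite and aperiodic
\cite{MP,Sch}. Its syntactic morphism identifies $ab$ with $ba$ for independent
$a$ and $b$, so it factors through $\traces$.
\end{proof}

\begin{remark}
The implication $(3\Rightarrow2)$ can also be seen directly, because every event
formula is a test for $M=\{1\}$. A cell on $i$ that stores the truth value of
$\alpha$ at the last $i$-event evaluates $\Y_i\alpha$ and $\exists_i\alpha$. A
cell on $i$ that is set by $\beta$ and cleared by $\neg\alpha\wedge\neg\beta$
evaluates $\alpha\Si_i\beta$. Both cells start at false.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Both decomposition theorems of \cite{AGSW20} reduce to explicit cascades of
registers. Over a tree-like architecture, one register per process suffices. Over
an arbitrary architecture, a global cascade computes any morphism by repeatedly
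cutting the trace at a marked event, and the only groups it needs are divisors of
the target monoid. This also reproves the expressive completeness of $\loctl$ for
finite traces; the infinite traces covered by \cite{DG} are not treated here.

Whether Theorem~\ref{thm:acyclic} holds for every architecture, as asked in
\cite{AGSW20}, is not settled by our argument. Both Lemma~\ref{lem:cut} and the
register $R$ in Theorem~\ref{thm:global} read the state of processes that do not
take part in the current event.

\end{document}
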